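\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\bS}{{\mathbb S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\cdh}{{\mathrm{cdh}}}
\newcommand{\et}{{\mathrm{et}}}
\newcommand{\red}{{\mathrm{red}}}
\newcommand{\sh}{{\mathrm{sh}}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
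\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{examples}[equation]{Examples}
\theoremstyle{remark}
\newtheorem{subremark}{Remark}[equation]
\newtheorem{notation}[equation]{Notation}

\begin{document}
\title{Finite Generation of the Lowest Negative $K$-group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a quasi-excellent noetherian scheme $X$ of dimension $d$, we prove
that $K_{-d}(X)$ is finitely generated, and so are all the groups
$H^n_\cdh(X,\Z)$. Resolution of singularities is not assumed, and no
prime is inverted.
\end{abstract}

\keywords{Negative $K$-theory, contracted functor, cdh cohomology,
quasi-excellent scheme}
\subjclass[2020]{19D35, 14E15, 14F42}

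\maketitle

\section{Introduction}

Let $X$ be a noetherian scheme of finite dimension $d$. The contraction
$LF(X)$ of a functor $F$ is the cokernel of
$F(X[t])\oplus F(X[1/t])\to F(X[t,1/t])$, and the negative $K$-groups of
Bass \cite{bass} are the iterated contractions $K_{-n}=L^nK_0$. Kerz,
Strunk and Tamme \cite[Thm.\,B, Cor.\,D]{KST} proved that $K_{-n}(X)=0$
for $n>d$, and that
\begin{equation}\label{eq:KST}
K_{-d}(X)\cong H^d_\cdh(X,\Z).
\end{equation}
For a curve with finite normalization this group counts loops, and it is
finitely generated. Resolution of singularities would imply finite
generation for quasi-excellent schemes of any dimension. We prove it
unconditionally.

\begin{theorem}\label{intro:main}
If $X$ is a quasi-excellent noetherian scheme of finite dimension $d$,
then $H^n_\cdh(X,\Z)$ is finitely generated for every $n$.
In particular, $K_{-d}(X)$ is finitely generated.
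\end{theorem}

This is the case $Z=\emptyset$ of Theorem \ref{thm:main}. Some
hypothesis beyond ``noetherian'' is needed, even for $d=1$; see Example
\ref{ex:nodes}. The groups $H^n_\cdh(X,\Z)$ are also the motivic
cohomology groups of weight zero \cite{BEM,Bouis}, so these are finitely
generated too. Since complete local rings are excellent, we obtain:

\begin{corollary}
For every complete noetherian local ring $A$ of dimension $d$, the group
$K_{-d}(A)$ is finitely generated.
\end{corollary}

The case $d=1$ goes back to Bass \cite[XII.10.4]{bass}, and surfaces
were studied by Weibel \cite{W01}; see \cite{Kerz} for a survey of the
subject and its open problems. Where resolution is available, finite
generation follows by descent for blow-ups \cite{CHSW,KST}. This covers
quasi-excellent schemes over $\Q$ \cite{T08} and those of dimension at
most~3 \cite{CP}. For varieties over a field it can also be extracted
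from inseparable local uniformization \cite{T13}, or from the finiteness
theorem of Hrushovski and Loeser \cite{HL} (compare \cite{MV}). For a
general quasi-excellent scheme one has Gabber's local uniformization
theorems \cite{ILO}, but these control only $\Q$-coefficients and the
primes invertible on $X$. To our knowledge the integral statement was
open from dimension~4 on, in both positive and mixed characteristic.

Our starting point is the work of Sadhu and Weibel \cite{SW}. For an
extension $f:A\subset B$, they identify the contraction of the group
$\cI(A,B)$ of relative Cartier divisors with
$H^0_\et(\Spec A,f_*\Z/\Z)$. They do so by passing to hensel local rings
where, if $f$ is finite, the stalk of $f_*\Z$ is the group of functions
on the closed fiber \cite[5.6, 6.2]{SW}. We carry out this computation
at the henselian valuation rings, which are the points of the cdh
topology. If $f$ is a Galois cover, it exhibits $f_*\Z$ as a sheaf of
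permutation modules. The Smith theory argument for orbit spaces (see
Floyd \cite{Floyd} and \cite[III.7]{Bredon}) then shows that finite
generation descends along $f$, however wild the ramification.

It remains to get from $X$ to regular schemes. We show in Theorem
\ref{thm:resolve} that this can be done by finitely many Galois covers
and cdh squares, used in any order. The proof follows the plan of
Gabber's proof in \cite{ILO}: approximation, partial algebraization, and
fibration in curves as in de Jong's work \cite{dJ}. Because we allow the
Galois covers to be iterated, none of these steps has to be equivariant.

The same decomposition gives a second finiteness statement, which
generalizes the fact that an excellent curve has finitely many nodes.
It is part of Theorem \ref{thm:points}.

\begin{theorem}
Let $X$ be a quasi-excellent noetherian scheme of finite dimension, and
write $c(x)=\dim\cO_{X,x}$. For all but finitely many $x\in X$, the
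group $K_{-c(x)}$ vanishes on $\cO_{X,x}$, on its henselization and on
its completion.
\end{theorem}

\medskip
Section \ref{sec:sheaf} computes $f_*\Z$ for a finite map, and Section
\ref{sec:galois} applies the result to Galois covers. In Section
\ref{sec:pairs} we define resolvable pairs and establish their basic
properties. The Main Theorem is proven in Section \ref{sec:main}, and
Section \ref{sec:vanish} treats the local vanishing.

\section{The sheaf $f_*\Z$}\label{sec:sheaf}

All sheaves and cohomology groups are for the cdh topology, unless
another is indicated. Noetherian schemes are assumed to be separated and
of finite dimension. Separatedness costs nothing, because the theorems
of the Introduction reduce to that case by taking a finite affine open
cover.

\begin{notation}\label{facts}
Let $\Lambda$ be an abelian group. We use these standard facts.

(a) $R\Gamma(-,\Lambda)$ takes Nisnevich squares and finitely presented
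abstract blow-up squares of quasi-compact separated schemes to homotopy
cartesian squares. It takes filtered limits with affine transition maps
to colimits, and so it is unchanged by passing to $X_\red$. The group
$H^0(X,\Lambda)$ consists of the locally constant functions.
See \cite{SV} and \cite[\S2]{EHIK}.

(b) If $X$ is noetherian, $H^n(X,\cF)=0$ for all sheaves $\cF$ and all
$n>\dim X$ \cite{SV}.

(c) Every cdh cover of a henselian valuation ring $V$ splits, and the
maps $\Spec V\to X$ form a conservative family of points \cite{GK}.

For $W\subseteq X$ closed, $R\Gamma_W(X,\cF)$ denotes the fiber of
$R\Gamma(X,\cF)\to R\Gamma(X-W,\cF)$. If $Y$ is a scheme over $X$ and
$Z\subseteq X$ is closed, $Z_Y$ denotes the preimage of $Z$. We write
$H^n_W(Y,-)$ for cohomology with supports in $W_Y$.
\end{notation}

\begin{lemma}\label{finite-V}
If $B$ is a finite algebra over a henselian valuation ring $V$, then
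$H^n(\Spec B,\Lambda)=0$ for $n>0$.
\end{lemma}

\begin{proof}
The ring $V$ is the filtered union of its intersections with the
algebraically closed subfields of $\Frac V$ (in the relative sense) of
finite transcendence degree. These are henselian valuation rings of
finite rank. By \ref{facts}(a) we may assume that $V$ has finite rank.
Then $\Spec B$ is a finite set, so each closed subset is defined by a
finitely generated ideal. We use induction on $\dim B$, and then on the
number of irreducible components. We may assume that $B$ is reduced and
local, and must show that $R\Gamma(\Spec B,\Lambda)=\Lambda$.

Suppose that $B$ is not a domain. Write $\Spec B=Y_1\cup Y_2$, where
$Y_1$ is an irreducible component and $Y_2$ is the union of the others,
both with finitely presented scheme structures. This gives an abstract
blow-up square. The schemes $Y_1$, $Y_2$ and $Y_1\cap Y_2$ are local,
and the inductive hypothesis applies to all three, so we are done.

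Suppose that $B$ is a domain. Replacing $V$ by its image, we have
$V\subseteq B$. As $V$ is henselian, the normalization $\widetilde B$ of
$B$ is a henselian valuation ring, so
$R\Gamma(\Spec\widetilde B,\Lambda)=\Lambda$. It is the filtered union
of its finite $B$-subalgebras $B_1$. Each $B_1$ is local and free over
$V$, hence finitely presented over $B$, and $B[1/b]=B_1[1/b]$ for some
nonzero $b\in B$. If $b$ is a unit then $B=B_1$. If not, $B/b$ and
$B_1/b$ are local of smaller dimension, and the blow-up square shows
that $B$ and $B_1$ have the same cohomology. Now take the colimit.
\end{proof}

\begin{proposition}\label{stalk}
Let $f:X'\to X$ be a finite map of noetherian schemes. Then
$R^nf_*\Lambda=0$ for $n>0$. The stalk of $f_*\Lambda$ at a henselian
valuation ring with closed point $s$ is the group of $\Lambda$-valued
functions on the finite set underlying $X'\times_Xs$.
\end{proposition}

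\begin{proof}
By \ref{facts}(a), the stalk of $R^nf_*\Lambda$ at $V$ is
$H^n(X'\times_X\Spec V,\Lambda)$. This scheme is a disjoint union of
local schemes, one for each point over $s$. Apply Lemma \ref{finite-V}.
\end{proof}

\begin{definition}
A {\it pair} $(X,Z)$ is a noetherian scheme $X$ with a closed subset
$i:Z\to X$. We write $\Lambda_{X,Z}$ for the kernel of
$\Lambda\to i_*\Lambda$, and set
$R\Gamma_W(X,Z)=R\Gamma_W(X,\Z_{X,Z})$, with cohomology groups
$H^n_W(X,Z)$. The subscript is dropped when $W=X$.
\end{definition}

By Proposition \ref{stalk}, $\Lambda\to i_*\Lambda$ is onto and there is
a natural triangle
\begin{equation}\label{eq:pair}
R\Gamma_W(X,Z)\to R\Gamma_W(X,\Z)\to R\Gamma_W(Z,\Z).
\end{equation}

For schemes smooth over a field or a mixed characteristic Dedekind
domain, the next result is in \cite[\S9.2]{BEM}. We need it for all
regular schemes.

\begin{proposition}\label{regular}
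If $X$ is a regular noetherian scheme, $H^n(X,\Z)=0$ for $n>0$.
\end{proposition}

\begin{proof}
Suppose not. By \ref{facts}(b) there is a largest $n>0$ with
$H^n(X,\Z)\ne0$. Then $H^m(X,\Lambda)=0$ for all $m>n$ and all finite
$\Lambda$.

Let $\bS$ be the sphere spectrum, regarded as a constant presheaf. The
cdh sheafification of connective $K$-theory is $KH$ \cite[6.3]{KST}.
Sheafifying the unit map and the rank map, we get
\[
(L_\cdh\bS)(X)\to KH(X)\to R\Gamma(X,\Z),
\]
and the composite is induced by $\bS\to\pi_0\bS=\Z$. The fiber of the
composite is $(L_\cdh\tau_{\ge1}\bS)(X)$. In its descent spectral
sequence, which converges by \ref{facts}(b), the terms contributing to
$\pi_{-n-1}$ are $H^{n+1+q}(X,\pi_q\bS)$ with $q\ge1$. These vanish.
Hence the composite is onto on $\pi_{-n}$, and $H^n(X,\Z)$ is a quotient
of $KH_{-n}(X)$. But $KH_{-n}(X)=K_{-n}(X)=0$ as $X$ is regular.
\end{proof}

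\section{Galois covers}\label{sec:galois}

\begin{definition}
A finite surjective map $f:X'\to X$ is a {\it Galois cover} if some
finite group $G$ acts on $X'$ over $X$ in such a way that
$\coprod_{g\in G}X'\to X'\times_XX'$, $x\mapsto(x,gx)$, is surjective.
Equivalently, $G$ acts transitively on the geometric fibers.
\end{definition}

\begin{examples}\label{ex:galois}
Galois covers are stable under base change. The following maps are
Galois covers: $X_\red\to X$; a finite \'etale Galois cover; and the
normalization of a normal integral quasi-excellent scheme in a finite
normal extension of its function field, separable or not.
\end{examples}

Let $\cS$ be either the class of finitely generated abelian groups or
the class of zero groups. Fix a noetherian scheme $X$ and a closed
subset $W$, and call a sheaf $\cF$ {\it small} if $H^n_W(X,\cF)$ is in
$\cS$ for all $n$. Smallness passes to direct summands, and from any two
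terms of a short exact sequence to the third.

\begin{lemma}\label{smith}
Let $\cM$ be a sheaf of commutative $\F_p$-algebras, possibly without
unit, on which a group $\langle g\rangle$ of order $p$ acts. Suppose
that each stalk is equivariantly isomorphic to the algebra of
$\F_p$-valued functions on a finite $\langle g\rangle$-set. If $\cM$ is
small, then so is the sheaf of invariants $\cM^g$.
\end{lemma}

\begin{proof}
Set $\tau=1-g$, $\cA=\tau^{p-1}\cM$ and $\cB=\cM/\cA\cM$. We have exact
sequences
\begin{gather*}
0\to\cA\to\cM^g\to\cB\to0,\\
0\to\tau\cM\to\cM\xrightarrow{(\tau^{p-1},\,\mathrm{can})}\cA\oplus\cB\to0,\\
0\to\tau^{j+1}\cM\to\tau^j\cM\xrightarrow{\tau^{p-1-j}}\cA\to0
\qquad(1\le j\le p-1).
\end{gather*}
Exactness may be checked on stalks, one orbit at a time. At a fixed
point, $\tau=0$, $\cA=0$ and $\cB=\F_p$. On a free orbit, $\cM$ is the
module $\F_p[\tau]/(\tau^p)$, $\cA$ consists of the constant functions,
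and $\cB=0$.

Suppose that $H^{n+1}_W(X,\cA)$ is in $\cS$; this is true for large $n$
by \ref{facts}(b). Since $\tau^p=0$, the third sequence shows that
$H^{n+1}_W(X,\tau\cM)$ is in $\cS$. By the second sequence,
$H^n_W(X,\cA)$ and $H^n_W(X,\cB)$ are in $\cS$. By descending induction,
$\cA$ and $\cB$ are small. Now use the first sequence.
\end{proof}

\begin{theorem}\label{descent}
Let $(X,Z)$ be a pair and $f:X'\to X$ a Galois cover. If
$H^n_W(X',Z_{X'})$ is in $\cS$ for all $n$, then so is $H^n_W(X,Z)$.
\end{theorem}

\begin{proof}
Write $Z'=Z_{X'}$, and let $\cM_\Lambda=f_*\Lambda_{X',Z'}$. Apply
Proposition \ref{stalk} to $X'\to X$ and to $Z'\to X$. We find that
$\cM_\Lambda=Rf_*\Lambda_{X',Z'}$, and that the stalk of $\cM_\Lambda$
at a valuation ring with closed point $s$ is $\Lambda^\Sigma$. Here
$\Sigma$ is empty if $s$ maps into $Z$. Otherwise $\Sigma$ is the set
underlying $X'\times_Xs$, which is a single $G$-orbit. It follows that
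$\cM_\Lambda^G=\Lambda_{X,Z}$. By hypothesis $\cM_\Z$ is small.

Let $p$ be a prime. Then $\cM=\cM_{\F_p}=\cM_\Z/p$ is small. Choose a
Sylow $p$-subgroup $P$ of $G$ and a chain
$1=P_0\lhd P_1\lhd\dots\lhd P_m=P$ with quotients of order $p$. The
stalks of $\cM^{P_j}$ are the functions on the sets $\Sigma/P_j$, so
Lemma \ref{smith} applies to the action of $P_{j+1}/P_j$. Hence $\cM^P$
is small. As $[G:P]$ is prime to $p$, the trace makes
$\cM^G=(\F_p)_{X,Z}$ a summand of $\cM^P$, so it is small too.

Set $N=|G|$. By the previous paragraph, $(\Z/N)_{X,Z}$ is small. Hence
the kernel of multiplication by $N$ on $H^n_W(X,Z)$ is in $\cS$. The
image of multiplication by $N$ is also in $\cS$, because $N$ is the
composite of $\Z_{X,Z}\to\cM_\Z$ with the trace $\cM_\Z\to\Z_{X,Z}$.
\end{proof}

\section{Resolvable pairs}\label{sec:pairs}

A pair $(Y,D)$ is {\it snc at $y$} if $\cO_{Y,y}$ is regular and the
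preimage of $D$ in its spectrum is $V(t_1\cdots t_r)$, where $r\ge0$ and
$t_1,\dots,t_r$ is part of a regular system of parameters. We call $y$ a
{\it center} if moreover $r=\dim\cO_{Y,y}$. The pair is {\it snc} if it
is snc at every point. An snc pair has finitely many centers, namely the
generic points of $Y$ and of the intersections of components of $D$.
Pullback along a regular morphism preserves snc pairs, and a center of
the pullback maps to a center.

\begin{definition}\label{def:moves}
A {\it move} replaces a pair $(X,Z)$ by one of the following lists.
\begin{itemize}
\item[(M1)] $(U,Z_U)$, $(V,Z_V)$ and $(U\times_XV,Z_{U\times_XV})$, where
$U\subseteq X$ is open and $V\to X$ is \'etale and an isomorphism over
$(X-U)_\red$.
\item[(M2)] $(X',Z_{X'})$, where $X'\to X$ is proper and an isomorphism
over $X-Z$.
\item[(M3)] $(X,Z\cup E)$ and $(E,Z_E)$, where $E\subseteq X$ is a closed
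subscheme.
\item[(M4)] $(X',Z_{X'})$, where $X'\to X$ is a Galois cover.
\end{itemize}
A {\it decomposition} of $(X,Z)$ is a finite sequence of moves, starting
from $(X,Z)$, each applied to one member of the current list. The members
$(Y_i,D_i)$ of the final list are its {\it pieces}. We say that $(X,Z)$
is {\it resolvable} if it has a decomposition with snc pieces.
\end{definition}

Each $Y_i$ is of finite type over $X$, and $D_i\supseteq Z_{Y_i}$. If
the pieces of some decomposition are resolvable, then so is $(X,Z)$.
The pair $(X,X)$ is resolvable, by (M2) with $X'=\emptyset$.

\begin{lemma}\label{moves}
Let $(Y_i,D_i)$ be the pieces of a decomposition of $(X,Z)$, and let
$W\subseteq X$ be closed. If $H^n_W(Y_i,D_i)$ is in $\cS$ for all $i$
and $n$, then $H^n_W(X,Z)$ is in $\cS$ for all $n$.
\end{lemma}

\begin{proof}
It suffices to treat one move. By \ref{facts}(a) and \eqref{eq:pair},
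(M1) gives a Mayer--Vietoris sequence and (M2) gives an isomorphism. For
(M3), the closed cover of $Z\cup E$ by $Z$ and $E$ yields a triangle
\begin{equation}\label{eq:M3}
R\Gamma_W(X,Z\cup E)\to R\Gamma_W(X,Z)\to R\Gamma_W(E,Z_E).
\end{equation}
For (M4), use Theorem \ref{descent}.
\end{proof}

\begin{lemma}\label{snc}
If $(Y,D)$ is snc and $W\subseteq Y$ is closed, the groups $H^n_W(Y,D)$
are finitely generated. They vanish if $W$ contains no center.
\end{lemma}

\begin{proof}
If $D$ is empty we may assume that $Y$ is connected. By Proposition
\ref{regular} for $Y$ and $Y-W$, the complex $R\Gamma_W(Y,\Z)$ is $\Z$
if $W=Y$, and $0$ otherwise. In general write $D=D'\cup D_1$, where
$D_1$ is an irreducible component and $D'$ is the union of the others.
The pairs $(Y,D')$ and $(D_1,D'\cap D_1)$ are snc, and their centers are
centers of $(Y,D)$. Use \eqref{eq:M3}, and induction on $\dim Y$ and on
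the number of components of $D$.
\end{proof}

\begin{lemma}\label{basechange}
Let $(Y_i,D_i)$ be the pieces of a decomposition of $(X,Z)$, let
$T\to X$ be a map of noetherian schemes, and set $T_i=Y_i\times_XT$.

(a) For any closed $H\subseteq T$, the pairs
$(T_i,(D_i)_{T_i}\cup H_{T_i})$ are the pieces of a decomposition of
$(T,Z_T\cup H)$.

(b) If $T\to X$ is regular and $(X,Z)$ is resolvable, then $(T,Z_T)$ is
resolvable.

(c) Suppose that $X=\varprojlim X_\lambda$ is a filtered limit of
noetherian affine schemes, and that $Z$ is the preimage of a compatible
family of closed sets $Z_\lambda$. Then the decomposition is the base
change of a decomposition of some $(X_\lambda,Z_\lambda)$.
\end{lemma}

\begin{proof}
Each move is stable under base change and under adding $H$ to the closed
set. This gives (a), and (b) follows. For (c), a decomposition involves
finitely many schemes of finite presentation and finitely many maps. The
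conditions on them say that certain diagrams commute and that certain
maps are immersions (open or closed), \'etale, proper, finite,
surjective or isomorphisms. All of this descends, by
\cite[8.8.2, 8.10.5, 17.7.8]{EGA}.
\end{proof}

Call an snc pair $(Y,D)$ {\it standard} if $Y$ is affine and
$D=V(t_1\cdots t_r)$ for functions $t_j$ such that, at every $y\in Y$:
\begin{itemize}
\item[$(*)$] $\cO_{Y,y}$ is regular, and the $t_j$ which vanish at $y$
form part of a regular system of parameters.
\end{itemize}
Every snc pair is covered by standard open subpairs. Using (M1), we see
that a resolvable pair has a decomposition with standard pieces.

\begin{lemma}\label{local}
For a pair $(X,Z)$ with $X$ quasi-excellent, the following are
equivalent:

1) $(X,Z)$ is resolvable;

2) every point has an \'etale neighborhood $U$ with $(U,Z_U)$ resolvable;

3) the pullback of $(X,Z)$ to $\Spec\cO^\sh_{X,x}$ is resolvable for
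every $x\in X$.
\end{lemma}

\begin{proof}
By Lemma \ref{basechange}(b), 1) implies 2) and 2) implies 3). Assume 3)
and fix $x$. Take a decomposition over $\cO^\sh_{X,x}$ with standard
pieces. By Lemma \ref{basechange}(c) it descends, along with the
functions $t_j$, to an affine \'etale neighborhood $(U,u)$ of $x$. The
descended pieces are quasi-excellent, so the locus where $(*)$ fails on
them is closed. Its image in $U$ is constructible and contains no
generization of $u$, since $(*)$ can be tested after an ind-\'etale
extension. After shrinking $U$ this locus is empty, and $(U,Z_U)$ is
resolvable.

The ring $\cO^\sh_{X,x}$ is a filtered union of finite \'etale Galois
extensions of $\cO^h_{X,x}$. Hence there is a Nisnevich neighborhood
$V_x$ of $x$ with a finite \'etale Galois cover $V'$ that maps to $U$
over $X$. By Lemma \ref{basechange}(b) and (M4), $(V_x,Z_{V_x})$ is
resolvable.

Now let $X_0\subseteq X$ be a maximal open set with $(X_0,Z_{X_0})$
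resolvable. If $X_0\ne X$, let $x$ be a generic point of $X-X_0$. Shrink
$V_x$ so that $V_x\to X$ is an open immersion over $(X-X_0)_\red$. By
(M1) and Lemma \ref{basechange}(b), the union of $X_0$ and the image of
$V_x$ gives a resolvable pair. This contradicts maximality.
\end{proof}

\begin{lemma}\label{normalize}
Let $X$ be quasi-excellent. Suppose that every pair on a nowhere dense
closed subscheme of $X$ is resolvable, and so is every pair on a
component of the normalization $\widetilde X$ of $X_\red$. Then every
pair $(X,Z)$ is resolvable.
\end{lemma}

\begin{proof}
Use (M4) to pass to $X_\red$. Apply (M3) with a nowhere dense $E$
outside which $\widetilde X\to X_\red$ is an isomorphism, then (M2) to
pass to $\widetilde X$, and (M1) to separate its components.
\end{proof}

A {\it semistable pointed curve} $(C,H)$ over $B$ is a flat map $C\to B$
of finite type, whose geometric fibers are curves with at worst nodes,
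together with a closed subscheme $H$ of $C$ which is \'etale over $B$
and lies in the smooth locus. We do not require $C$ to be proper.

\begin{proposition}\label{nodal}
Let $(B,E)$ be a resolvable pair with $B$ quasi-excellent. If $(C,H)$ is
a semistable pointed curve over $B$, smooth over $B-E$, then
$(C,H\cup E_C)$ is resolvable.
\end{proposition}

\begin{proof}
By Lemma \ref{basechange}(a) we may assume that $(B,E)$ is snc, and by
Lemma \ref{local} we may work \'etale locally on $C$ and $B$. The pair
is snc wherever $C\to B$ is smooth. Near a node $H$ is empty, and by
\cite[0CBY]{Stacks} we may assume that $B=\Spec R$ and that $C$ is
\'etale over
\[
N(b)=\Spec R[u,v]/(uv-b),\qquad b\in R.
\]
Shrinking $B$, we may assume that the image of $C$ contains the
nonsmooth locus $V(u,v)\cong V(b)$, so that $V(b)\subseteq E$. Shrinking
further and rescaling $v$, we may assume that $(B,E)$ is standard and
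$b=\prod t_j^{n_j}$. It suffices to show that $(N(b),E_{N(b)})$ is
resolvable. We use induction on $\sum n_j$.

If $b=1$, then $N(b)$ is smooth over $B$. If $b=t_1$, it is smooth over
$B$ away from $u=v=0$. At a point with $u=v=0$ it is regular, with $u$
and $v$ replacing $t_1$ in a regular system of parameters. In both cases
the pair is snc.

Otherwise we may write $b=t_1b'$ with $b'$ a monomial. Let
$N'\subset N(b)\times\mathbb P^1$ be defined by $u\beta=t_1\alpha$ and
$v\alpha=b'\beta$, where $[\alpha:\beta]$ are the coordinates on
$\mathbb P^1$. Then $N'\to N(b)$ is proper, and an isomorphism where
$t_1\ne0$. The chart $\beta\ne0$ is $N(b')$ and the chart $\alpha\ne0$
is $N(t_1)$. We conclude by induction, Lemma \ref{local} and (M2).
\end{proof}

\section{Main Theorem}\label{sec:main}

In this section we prove the finiteness theorem, in the following form.

\begin{theorem}\label{thm:main}
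If $(X,Z)$ is a pair with $X$ quasi-excellent, then every $H^n(X,Z)$ is
finitely generated. In particular, $K_{-d}(X)$ is finitely generated for
$d=\dim X$.
\end{theorem}

By Lemmas \ref{moves} and \ref{snc} and \eqref{eq:KST}, Theorem
\ref{thm:main} is a consequence of the following geometric result.

\begin{theorem}\label{thm:resolve}
Every pair $(X,Z)$ with $X$ quasi-excellent is resolvable.
\end{theorem}

We argue by induction on $d$, using this statement:
\begin{itemize}
\item[$(R_d)$] Every pair $(T,Z)$ is resolvable, if $T$ is of finite
type over a quasi-excellent noetherian scheme of dimension at most $d$.
\end{itemize}
The statement $(R_{-1})$ is trivial. Assuming $(R_{d-1})$, we treat in
turn complete local rings of dimension $d$, quasi-excellent schemes of
dimension $d$, and schemes of finite type over these.

For a field $k$ of characteristic $p$, set $k^{p^\infty}=\bigcap k^{p^m}$.
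We need two published results.

\smallskip
{\it The Cohen--Gabber theorem} \cite[IV, 2.1.1]{ILO}. Let $B$ be a
reduced equidimensional complete noetherian local ring of characteristic
$p$. Then there are a coefficient field $k$ and a system of parameters
$t_1,\dots,t_n$ such that $B$ is finite and generically \'etale over
$k[[t_1,\dots,t_n]]$.

\smallskip
{\it Epp's theorem} (\cite{Epp}, \cite[09F9]{Stacks}). Let
$O\subset O'$ be an extension of discrete valuation rings, with residue
fields $k\subset k'$ of characteristic $p$, such that $k'^{\,p^\infty}$
is separable algebraic over $k$. Then there is a finite extension of
$\Frac O$ over which the normalized base change of $O\subset O'$ has
ramification index~1 at every maximal ideal.

\smallskip
The next lemma is due to Gabber \cite[IV]{ILO}. We give the proof
because we need the field extension to be normal.

\begin{lemma}\label{structure}
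Let $A$ be a normal complete noetherian local domain of dimension
$d\ge2$. There is a finite normal extension of $\Frac A$ in which the
normalization $A'$ of $A$ has the following structure. It is finite over
a subring $R=O[[t_1,\dots,t_n]]$, $n\ge1$, and $A'\otimes_RR_{(\pi)}$ is
\'etale over $R_{(\pi)}$. Here either $O$ is a field and $\pi=0$, or $O$
is a complete discrete valuation ring with uniformizer $\pi$.
\end{lemma}

\begin{proof}
If $A$ contains a field, take $A'=A$ and use the theorem of Cohen or of
Cohen--Gabber. Otherwise the residue field $k$ has characteristic $p$.
Set $k_0=k^{p^\infty}$. The ring of Witt vectors $\W(k_0)$ embeds
canonically in $A$.

Let $\fp$ be a minimal prime over $pA$, with residue field $\kappa$. We
claim that $\kappa^{p^\infty}$ is algebraic over $k_0$. Every discrete
valuation on $\kappa$ is trivial on $\kappa^{p^\infty}$, so this field
lies in the normalization of $A/\fp$. It therefore embeds in
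$l^{p^\infty}$, where $l$ is the residue field of that normalization, a
finite extension of $k$. An element of $l^{p^\infty}$ is, for every $m$,
the $p^m$-th power of an element separable over $k$. Its minimal
polynomial over $k$ thus has coefficients in $k_0$, which proves the
claim.

As $k_0$ is perfect, Epp's theorem applies to each
$\W(k_0)\subset A_\fp$. Its conclusion persists under further finite
extensions, since a reduced algebra over a perfect field is
geometrically reduced. So one finite Galois extension $K_1$ of
$\Frac\W(k_0)$ works for all $\fp$. Let $O_1$ be its ring of integers,
with uniformizer $\pi$ and perfect residue field $k_1$. Let $A'$ be the
normalization of $A$ in a compositum of $K_1$ and $\Frac A$. Then
$B=A'/\pi A'$ is generically reduced. Since $A'$ is a normal catenary
local domain, $B$ is reduced and equidimensional of dimension $n=d-1$.

Choose $k'[[t_1,\dots,t_n]]\subseteq B$ by the Cohen--Gabber theorem.
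The coefficient field $k'$ contains $\bigcap B^{p^m}$, and so it
contains $k_1$. Let $O_0$ be a Cohen ring of $k'$. By formal smoothness,
$O_0\to k'\to B$ lifts to $O_0\to A'$. The maps from $\W(k_1)$ to $A'$
through $O_0$ and through $O_1$ agree modulo $\pi$, so they are equal.
Hence $\pi$ satisfies an Eisenstein equation over $O_0$, and
$O=O_0[\pi]\subset A'$ is a complete discrete valuation ring with
uniformizer $\pi$ and residue field $k'$. Lift the $t_i$ to $A'$. The
resulting map $R\to A'$ is finite, and it is injective since
$\dim R=d$. Finally, $A'\otimes_RR_{(\pi)}$ is torsionfree over the
discrete valuation ring $R_{(\pi)}$ with \'etale closed fiber, so it is
\'etale.
\end{proof}

\begin{proposition}\label{complete}
Assume $(R_{d-1})$. If $A$ is a complete noetherian local ring of
dimension at most $d$, every pair $(\Spec A,Z)$ is resolvable.
\end{proposition}

\begin{proof}
By $(R_{d-1})$ and Lemma \ref{normalize}, we may assume that $A$ is a
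normal domain of dimension $d$ and that $Z\ne\Spec A$. If $d\le1$ the
pair is snc. If $d\ge2$, (M4) allows us to replace $A$ by the ring $A'$
of Lemma \ref{structure}. Thus $A$ is finite over
$R=O[[t_1,\dots,t_n]]$, of degree $m$ say, and \'etale over $R_{(\pi)}$.
Set $\varpi=1$ if $O$ is a field, and $\varpi=\pi$ otherwise. There is a
$g\in R-\pi R$ such that $Z\subseteq V(\varpi g)$.

The residue field of $R_{(\pi)}$ is infinite, so some $y\in A$ generates
the \'etale fiber of $A$ over it. The minimal polynomial $P\in R[Y]$ of
$y$ has degree $m$, and its discriminant $\Delta$ is not in $\pi R$. The
ring $A$ is the normalization of $R[y]\cong R[Y]/(P)$.

Consider the element $t_1g\Delta$. It is a nonunit, and it is not in
$\pi R$. After a change of variables, Weierstrass preparation shows that
it is a unit times a distinguished polynomial $w\in R_0[t]$, where
$t=t_n$ and $R_0=O[[t_1,\dots,t_{n-1}]]$. Note that $\dim R_0=d-1$. By
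Weierstrass division there is a monic $Q\in R_0[t][Y]$ of degree $m$
with $Q\equiv P \pmod{w^3}$.

We claim that $R[Y]/(Q)\cong R[y]$. The element $\delta=P'(y)$ divides
$\Delta$ in $R[y]$, so $w=\delta w_1$ for some $w_1\in R[y]$. We have
$Q(y)=w^3a$ and $Q'(y)=\delta\epsilon$, where $a\in R[y]$ and $\epsilon$
is a unit. Taylor's formula gives
\[
Q(y+w^2s)=\delta w^2\bigl(w_1a+\epsilon s+ww_1s^2q(s)\bigr)
\]
for a polynomial $q$ over $R[y]$. As $w$ is in the maximal ideal of the
complete local ring $R[y]$, Hensel's lemma provides an $s\in R[y]$ for
which the right side vanishes. Then $z=y+w^2s$ is a root of $Q$, and
$R[z]=R[y]$ by Nakayama's lemma. So $R[Y]/(Q)\to R[y]$ is a surjection
of free $R$-modules of rank $m$, and the claim follows.

The ring $A_0=R_0[t][Y]/(Q)$ is free over $R_0[t]$, so it embeds in
$A_0\otimes_{R_0[t]}R\cong R[y]$ and is a domain. Its normalization
$A_1$ is of finite type over $R_0$. The map $R_0[t]\to R$ is regular,
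being the completion of an excellent ring at a maximal ideal. Therefore
$A_1\otimes_{R_0[t]}R$ is normal, and it lies between $R[y]$ and its
fraction field. As it is finite over $R[y]$, it equals $A$. Thus
$\Spec A\to\Spec A_1$ is a regular morphism.

By $(R_{d-1})$, the pair $(\Spec A_1,V(\varpi w))$ is resolvable. By
Lemma \ref{basechange}(b), so is $(\Spec A,V(\varpi w))$. The closed
subscheme $E=V(\varpi w)$ of $\Spec A$ contains $Z$ and has dimension
$d-1$. We conclude by (M3) and $(R_{d-1})$.
\end{proof}

To descend from the completion we use the following form of a lemma of
Conrad and de Jong \cite[3.1]{CdJ}; compare \cite[III]{ILO}.

\begin{lemma}\label{approx}
Let $\fa$ be an ideal in a noetherian ring $P$, and let
$P^a\xrightarrow{\psi}P^b\xrightarrow{\phi}P$ be exact. For all large
$N$ the following holds. If $\phi'\equiv\phi$ and $\psi'\equiv\psi$
modulo $\fa^N$, and $\phi'\psi'=0$, then the quotient
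$\gr_\fa(P/\im\phi')$ of $\gr_\fa P$ maps onto the quotient
$\gr_\fa(P/\im\phi)$.
\end{lemma}

\begin{proof}
Put $\fa^i=P$ for $i\le0$. By the Artin--Rees lemma there is a $c\ge0$
such that, for all $j\ge0$,
\[
\im\phi\cap\fa^{j+c}\subseteq\phi(\fa^jP^b),\qquad
\im\psi\cap\fa^jP^b\subseteq\psi(\fa^{j-c}P^a).
\]
Let $N>c$. We must show that every $g=\phi'(v)$ lying in $\fa^k$ is in
$\im\phi+\fa^{k+1}$. Suppose that $v\in\fa^jP^b$. If $j+N>k$ then
$g-\phi(v)\in\fa^{k+1}$, as required. If not, then
$\phi(v)\in\fa^{j+N}$, so $\phi(v)=\phi(v_1)$ with $v_1\in\fa^{j+1}P^b$.
Thus $v-v_1=\psi(u)$ with $u\in\fa^{j-c}P^a$. The element
$v-\psi'(u)=v_1+(\psi-\psi')(u)$ lies in $\fa^{j+1}P^b$, and $\phi'$
sends it to $g$. Repeating this, we reach the first case.
\end{proof}

\begin{proposition}\label{dim-d}
Assume $(R_{d-1})$. If $X$ is quasi-excellent of dimension at most $d$,
every pair $(X,Z)$ is resolvable.
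\end{proposition}

\begin{proof}
Strict henselization preserves quasi-excellence. By Lemma \ref{local} we
may therefore assume that $X=\Spec A$, with $(A,\fm)$ hensel local. By
Proposition \ref{complete}, the pullback of $(X,Z)$ to $\hat A$ has a
decomposition with standard pieces. For each piece $(Y,D)$, with its
functions $t_j$, choose a polynomial ring $P=\hat A[x_1,\dots,x_e]$ and
an exact sequence
\[
P^a\xrightarrow{\psi}P^b\xrightarrow{\phi}P\to\cO(Y)\to0.
\]
Fix $N\ge2$ for which Lemma \ref{approx} holds for all the pieces, with
$\fa=\fm P$.

By Lemma \ref{basechange}(c), the decomposition descends to a finitely
generated $A$-subalgebra $S$ of $\hat A$. Enlarging $S$, we may assume
that the matrices $\phi$ and $\psi$ and the functions $t_j$ are defined
over $S$, and that each descended piece is $\Spec S[x]/\im\phi$ with the
closed set $V(\prod t_j)$. The relation $\phi\psi=0$ holds over $S$.
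Artin approximation holds for hensel local G-rings \cite[07QY]{Stacks}.
It provides an $A$-algebra map $S\to A$ which is congruent modulo
$\fm^N\hat A$ to the inclusion $S\subset\hat A$. Base change along this
map gives a decomposition of $(X,Z)$. It suffices to show that each of
its pieces $(Y',D')$ is resolvable, and we do this using Lemma
\ref{local}.

The part of $Y'$ over the punctured spectrum of $A$ is resolvable by
$(R_{d-1})$. So let $y$ be a point of the closed fiber. By construction,
$Y'$ and the corresponding piece $Y$ agree modulo $\fm^N$, together with
their functions $t_j$. As $N\ge2$, the local rings $\cO_{Y',y}$ and
$\cO_{Y,y}$ have the same cotangent space, with the same classes $t_j$.
By Lemma \ref{approx}, $\gr_\fm\cO_{Y',y}$ maps onto $\gr_\fm\cO_{Y,y}$.
A noetherian local ring has the same dimension as its associated graded
ring for any proper ideal \cite[15.7]{Mat}, so
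$\dim\cO_{Y',y}\ge\dim\cO_{Y,y}$. Since $\cO_{Y,y}$ is regular, so is
$\cO_{Y',y}$, and $(*)$ holds for $Y'$ at $y$. Hence the pullback of
$(Y',D')$ to $\cO^\sh_{Y',y}$ is snc.
\end{proof}

For the last step we use Temkin's {\it stable modification theorem}
\cite[1.5]{T10}, in this form. Let $B$ be an integral noetherian scheme,
and let $H\subset C$ be a closed immersion of flat $B$-schemes of finite
type, of pure relative dimensions $0$ and $1$. Suppose that the generic
fiber of $(C,H)$ is a semistable pointed curve. Then there are an
alteration $B'\to B$, a semistable pointed curve $(C',H')$ over $B'$,
and a proper map $(C',H')\to(C,H)\times_BB'$ which is an isomorphism on
generic fibers.

\begin{lemma}\label{curves}
Let $T\to B$ be a dominant map of finite type between integral
quasi-excellent noetherian schemes, with $T$ normal and with
1-dimensional generic fiber. Let $Z\subsetneq T$ be closed. Then there
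exist an alteration $B'\to B$, a semistable pointed curve $(C,H)$ over
$B'$, a Galois cover $T'\to T$, a proper $B$-map $C\to T'$ and a closed
set $E\subsetneq B$ with the following property. Over $B-E$, the map
$C\to B'$ is smooth, $C\to T'$ is an isomorphism, and $Z_C\subseteq H$.
\end{lemma}

\begin{proof}
Let $K\subset L$ be the function fields of $B$ and $T$, and work in an
algebraic closure of $L$. For a finite extension $K'/K$, let $T(K')$ be
the normalization of $T$ in $LK'$, and let $T(K')_\eta$ be its generic
fiber over $B$. A normal curve over $\overline K$ is smooth. So we may
choose $K'$ such that $T(K')_\eta$ is smooth and geometrically connected
over $K'$, and its finitely many points over $Z$ are $K'$-rational. Then
$T(K'')_\eta=T(K')_\eta\otimes_{K'}K''$ for every finite $K''/K'$.

The scheme $T(K')$ maps to the normalization of $B$ in $K'$. Blow up
this normalization so that the strict transforms of $T(K')$, and of the
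closure of the rational points above, become flat \cite[I.5.2.2]{RG}.
Applying Temkin's theorem to them, we obtain an alteration $B'\to B$, a
semistable pointed curve $(C,H)$ over $B'$, and a proper map $C\to T$.
After a further alteration we may assume that $B'$ is normal, and that
its function field $K''$ is a normal extension of $K$.

The generic fiber of $C$ is $T(K'')_\eta$. As $C$ is semistable over a
normal base, with smooth connected generic fiber, it is normal and
integral. Thus $C\to T$ factors through $T'=T(K'')$. Since $LK''/L$ is
normal, $T'\to T$ is a Galois cover. The three required conditions hold
over the generic point of $B$, and hence over a dense open subset.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:resolve}]
Assume $(R_{d-1})$; we prove $(R_d)$. Let $S$ be quasi-excellent of
dimension at most $d$. For $T$ of finite type over $S$, let $r(T)$ be
the largest dimension of a fiber of $T$ over a generic point of $S$,
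with $r(T)=-1$ if these fibers are empty. We show by induction on
$r=r(T)$ that every pair $(T,Z)$ is resolvable.

If $r=-1$, then $T_\red$ maps to a closed subscheme of $S$ of dimension
less than $d$, and we use (M4) and $(R_{d-1})$. Let $r\ge0$. A nowhere
dense closed subscheme of $T$ has a smaller value of $r$. By Lemmas
\ref{normalize} and \ref{local}, we may assume that $T$ is affine, normal
and integral, and that it dominates an affine open subscheme $S_0$ of a
reduced irreducible component of $S$. We may also assume that $Z\ne T$.
If $r=0$ then $\dim T\le d$ by the dimension inequality
\cite[15.5]{Mat}, and Proposition \ref{dim-d} applies.

If $r\ge1$, choose $r-1$ functions on $T$ that are algebraically
independent over the function field of $S_0$. They define a dominant map
from $T$ to $B=\mathbb A^{r-1}_{S_0}$ with 1-dimensional generic fiber.
Apply Lemma \ref{curves}. The moves (M3), (M4), (M2) and (M3) take us
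along the chain
\[
(T,Z),\quad (T,Z\cup E_T),\quad (T',Z_{T'}\cup E_{T'}),\quad
(C,Z_C\cup E_C),\quad (C,H\cup E_C).
\]
They also produce a pair on $E_T$ and a pair on $H$. These two pairs and
the pair $(B',E_{B'})$ are resolvable, because $r(E_T)$, $r(H)$ and
$r(B')$ are less than $r$. By Proposition \ref{nodal},
$(C,H\cup E_C)$ is resolvable. Hence so is $(T,Z)$.
\end{proof}

This completes the proof of Theorem \ref{thm:main}.

\section{The vanishing of $K_{-c}$ at most points}\label{sec:vanish}

So far we have taken $\cS$ to be the class of finitely generated groups.
Taking it to be the class of zero groups, we find that the local
cohomology of $\Z$ is concentrated at finitely many points.

\begin{theorem}\label{thm:points}
Let $X$ be a quasi-excellent noetherian scheme. There is a finite subset
$\Sigma$ of $X$ with the following property. Suppose that
$x\notin\Sigma$, and that $(A,\fm)$ is $\cO_{X,x}$, its henselization,
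its strict henselization or its completion. Then
$H^n_{\{\fm\}}(\Spec A,\Z)=0$ for all $n$, and $K_{-c}(A)=0$ for
$c=\dim A$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:resolve}, $(X,\emptyset)$ has a decomposition with
snc pieces. Let $\Sigma$ be the image in $X$ of their centers. The map
$\Spec A\to X$ is regular, so base change gives a decomposition of
$(\Spec A,\emptyset)$ with snc pieces, whose centers lie over $\Sigma$.
None of these centers lies over $\fm$. The first assertion now follows
from Lemmas \ref{snc} and \ref{moves}, with $W=\{\fm\}$.

The punctured spectrum of $A$ has dimension less than $c$. By
\ref{facts}(b), the map $H^c_{\{\fm\}}(\Spec A,\Z)\to H^c(\Spec A,\Z)$
is onto, and its target is $K_{-c}(A)$ by \eqref{eq:KST}.
\end{proof}

The following example shows that Theorems \ref{thm:main} and
\ref{thm:points} both fail for general noetherian schemes, and hence so
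does Theorem \ref{thm:resolve}.

\begin{example}\label{ex:nodes}
For $i\ge1$, let $A_i=\Q[x_i,y_i]/(y_i^2-x_i^2-x_i^3)$ be a copy of the
node. Let $A$ be the localization of $\bigotimes_\Q A_i$ at the
complement of the union of the primes $(x_i,y_i)$. By Hochster
\cite{Ho}, $A$ is a noetherian domain of dimension one. Its maximal
ideals are the $(x_i,y_i)A$, and each local ring at a maximal ideal is
that of a node with two rational branches over some field. Thus $K_{-1}$
is nonzero at infinitely many local rings of $A$.

Let $f$ be the finite extension $A\subset B=A[y_1/x_1,\dots,y_n/x_n]$,
which normalizes the first $n$ nodes. The \'etale sheaf $f_*\Z/\Z$ is a
sum of $n$ skyscraper sheaves $\Z$, so $L\cI(A,B)\cong\Z^n$ by
\cite[5.1]{SW}. Since $A$ and $B$ are domains, this group injects into
$L\Pic(A)$ by \cite[3.4]{SW}. The determinant maps $K_{-1}(A)$ onto
$L\Pic(A)$. As $n$ is arbitrary, $K_{-1}(A)$ has infinite rank.
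\end{example}

\end{document}
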